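\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pd}{pd}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{LEMMA}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{ES}[TEO]{Example}
\newtheorem{REM}[TEO]{Remark}

\begin{document}

\title{From tilting modules to universal localization: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Angeleri H\"ugel and Archetti which attaches a universal localization to any tilting module of projective dimension one. Earlier proofs rely on the Bazzoni--Herbera theorem that such a module is of finite type. We prove this theorem too, by solving one triangular system of equations.
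\end{abstract}

\maketitle

\section*{Introduction}

The abelian group $\Z[\frac1p]\oplus\Z[\frac1p]/\Z$ is a tilting module. Its tilting class consists of the $p$-divisible groups, and the perpendicular category of its second summand is the category of $\Z[\frac1p]$-modules. Both classes are determined by the finitely presented module $\Z/p\Z$. Angeleri H\"ugel and Archetti \cite[Theorem 2.2]{AA} discovered that this picture persists over any ring $R$, once rings of fractions are replaced by universal localizations. The purpose of this note is to give an elementary proof of their result.

\medskip

{\bf Theorem~\ref{main}.} \emph{For each tilting module $T$ of projective dimension at most one, one can find an exact sequence $0\to R\to T_0\to T_1\to 0$ and a set $\Ucal$ of finitely presented modules of projective dimension one with the following properties.
\begin{enumerate}
\item $T_0$ and $T_1$ lie in $\Add T$, and $T_1$ is $\Ucal$-filtered.
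\item $\Gen T=\Ucal^\perp$.
\item The perpendicular categories $\Xcal_{T_1}$ and $\Xcal_\Ucal$ are equal, and restriction of scalars along $R\to R_\Ucal$ identifies $\Mod R_\Ucal$ with this category.
\end{enumerate}}

\medskip

The difficulty lies in (2), which says that $T$ is of \emph{finite type}. This is a theorem of Bazzoni and Herbera \cite{BH}. It is quoted without proof in \cite{AA}, and also in the later treatment by Marks and \v S\v tov\'\i\v cek \cite{MS}. Its proof has two stages. Bazzoni, Eklof and Trlifaj \cite{BET} reduce to countably presented modules by set-theoretic methods, and \cite{BH} passes from these to finitely presented modules by means of Mittag-Leffler conditions and the definability of the tilting class. \v Saroch and \v S\v tov\'\i\v cek \cite{SS} later obtained countable type and definability from their solution of the countable telescope conjecture. Angeleri H\"ugel and Hrbek \cite[Theorem 2.3]{AH} gave a short deduction of finite type from definability, which is then needed as an input.

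\medskip

We prove finite type directly from the tilting axioms (Theorem~\ref{finite}). The task is to extend a homomorphism $f\colon P\to M$ from a free module $P$ to a free module $Q\supseteq P$, knowing only that this can be done on every finite subset of $P$. The vanishing of $\Ext^1_R(T,T^{(I)})$ provides a locally finite family of endomorphisms $v_i$ of $Q$, indexed by a basis of $P$, and we look for an extension of the form $\sum_i\varphi_iv_i$. If the basis is suitably well-ordered, finitely many conditions on each $\varphi_i$ make the problem triangular. The argument takes about a page. It needs no reduction to countable type, no induction on cardinalities, no Mittag-Leffler conditions and no purity.

Its ingredients have antecedents. The finite subpresentations in Step~1 of the proof are those used in \cite{AH}. Testing the vanishing of Ext on a diagonal map into a direct sum, as in Step~2, is an idea from the countable case in \cite{BH}; see also \cite{ZD} for recent work on Ext-vanishing against direct sums and infinite linear systems. The well-ordering comes from Kaplansky's device of countable closed sets \cite{K}. To our knowledge, the triangular argument that combines them and treats all cardinalities at once is new.

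\medskip

The rest of the proof consists of known facts, which we prove in Section~1. They suffice to bypass the results on bireflective subcategories from \cite{GP,CTT} that are used in \cite{AA}. Apart from basic homological algebra, the only result we take for granted is the existence of the ring $R_\Ucal$.

\section{Preliminaries}

\subsection*{I. Notation}
Modules are right modules over a ring $R$. We write $\Gen T$ for the class of quotients, and $\Add T$ for the class of direct summands, of direct sums of copies of $T$. For a class of modules $\Ccal$, or a single module, put
\begin{align*}
\Ccal^o&=\{M\mid \Hom_R(C,M)=0\text{ for all }C\in\Ccal\},\\
\Ccal^\perp&=\{M\mid \Ext^1_R(C,M)=0\text{ for all }C\in\Ccal\},
\end{align*}
and define ${}^\perp\Ccal$ symmetrically. The \emph{perpendicular category} of $\Ccal$ is $\Xcal_\Ccal=\Ccal^o\cap\Ccal^\perp$. In \cite{AA} the symbol $\perp$ refers to all positive Ext groups. This makes no difference to Theorem~\ref{main}, where $T$, $T_1$ and the members of $\Ucal$ have projective dimension at most one.

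We will often use that, for a submodule $P$ of a projective module $Q$, a module $M$ lies in $(Q/P)^\perp$ exactly when every homomorphism $P\to M$ extends to $Q$.

If $U$ is finitely presented and $\pd U\le1$, we fix an exact sequence
\[
0\to P_U\xrightarrow{\ \alpha_U\ }Q_U\to U\to 0
\]
with $P_U$ and $Q_U$ finitely generated projective.

\subsection*{II. Filtrations}
A \emph{filtration} of $N$ is an ascending chain of submodules $(N_\beta)_{\beta\le\sigma}$ from $N_0=0$ to $N_\sigma=N$ which is continuous, that is, given by unions at limit ordinals. Its \emph{factors} are the modules $N_{\beta+1}/N_\beta$. We call $N$ \emph{$\Ccal$-filtered} if it has a filtration whose factors are isomorphic to members of $\Ccal$.

The first part of the next lemma is due to Eklof \cite{E}. The second appears in the proof of \cite[Theorem 2.2]{AA}.

\begin{LEMMA}\label{filtration}
Let $\Ucal$ be the set of factors of a filtration $(N_\beta)_{\beta\le\sigma}$ of $N$, and let $X\in\Ucal^\perp$. Then
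\begin{enumerate}
\item $X\in N^\perp$;
\item $X\in N^o$ if and only if $X\in\Ucal^o$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
In a continuous chain with factors in $\Ucal$, a map from any term to $X$ extends to the union of the chain: use $X\in\Ucal^\perp$ at successor steps and take unions at limit steps.

(1) Given $0\to X\to E\to N\to0$, extend the identity of $X$ along the preimages of the $N_\beta$ in $E$. This splits the sequence.

(2) A non-zero map $N_{\beta+1}/N_\beta\to X$ gives a non-zero map $N_{\beta+1}\to X$, which extends to $N$. Conversely, for a non-zero map $N\to X$, the first term of the filtration on which it does not vanish has the form $N_{\beta+1}$, and we get a non-zero map $N_{\beta+1}/N_\beta\to X$.
\end{proof}

We also need the simplest case of a construction of Eklof and Trlifaj \cite{ET}.

\begin{LEMMA}\label{approx}
Let $\Ucal$ be a set of finitely presented modules of projective dimension at most one. There is an exact sequence $0\to R\to T_0\to T_1\to0$ such that $T_0\in\Ucal^\perp$ and $T_1$ has a filtration whose factors are, up to isomorphism, exactly the members of $\Ucal$.
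\end{LEMMA}

\begin{proof}
Put $L_0=R$. Given $L_n$, consider all pairs $(U,g)$ with $U\in\Ucal$ and $g\colon P_U\to L_n$. Let $L_n\subseteq L_{n+1}$ be the pushout of the monomorphism $\bigoplus_{(U,g)}\alpha_U$ along the map $\bigoplus_{(U,g)}P_U\to L_n$ with components $g$. Then $L_{n+1}/L_n\cong\bigoplus_{(U,g)}U$, and every $U$ occurs because $g=0$ is allowed. Put $T_0=\bigcup_{n<\omega}L_n$ and $T_1=T_0/R$. Well-ordering the pairs at each stage refines the chain $(L_n/R)$ to the required filtration. Any map $P_U\to T_0$ lands in some $L_n$, so it extends to a map $Q_U\to L_{n+1}$. Thus $T_0\in\Ucal^\perp$.
\end{proof}

\subsection*{III. Universal localization}
Let $\Ucal$ be a set of finitely presented modules of projective dimension at most one. Say that a ring homomorphism $R\to S$ \emph{inverts} $\Ucal$ if $\alpha_U\otimes_RS$ is an isomorphism for all $U\in\Ucal$. The zero ring is allowed.

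\begin{TEO}[{\cite[Theorem 4.1]{Sc}}]
There is a ring homomorphism $R\to R_\Ucal$ inverting $\Ucal$ through which every ring homomorphism inverting $\Ucal$ factors uniquely.
\end{TEO}

This is the \emph{universal localization} of $R$ at $\Ucal$. The description of its modules goes back to Schofield \cite[Chapter 4]{Sc}; see also \cite[Proposition 1.7]{AA} and \cite[Section 4]{MS}. It can be read off from the universal property.

\begin{PROP}\label{modules}
The restriction functor $\Mod R_\Ucal\to\Mod R$ is fully faithful, and its essential image is $\Xcal_\Ucal$.
\end{PROP}

\begin{proof}
A module $M$ lies in $\Xcal_\Ucal$ if and only if all the maps $\Hom_R(\alpha_U,M)$ are bijective. This holds for an $R_\Ucal$-module $M$, since then $\Hom_R(\alpha_U,M)\cong\Hom_{R_\Ucal}(\alpha_U\otimes_RR_\Ucal,M)$.

Conversely, let $M\in\Xcal_\Ucal$. Let $E$ be the ring of additive endomorphisms of $M$, written on the right, and let $\mu\colon R\to E$ be the action of $R$. As a right $R$-module, $E=\Hom_\Z(M,M)$ carries the action on the target. Hence
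\[
\Hom_E(\alpha_U\otimes_RE,E)\cong\Hom_R(\alpha_U,E)\cong\Hom_\Z(M,\Hom_R(\alpha_U,M))
\]
is bijective. Finitely generated projective $E$-modules are reflexive, so $\alpha_U\otimes_RE$ is an isomorphism. Therefore $\mu$ factors uniquely through $R_\Ucal$. In other words, the action of $R$ on $M$ extends uniquely to $R_\Ucal$.

Finally, let $g\colon M\to N$ be an $R$-linear map between $R_\Ucal$-modules. Conjugating the action of $R_\Ucal$ on $M\oplus N$ by the automorphism $(m,n)\mapsto(m,n+g(m))$ does not change its restriction to $R$. By uniqueness it does not change the action at all, so $g$ is $R_\Ucal$-linear.
\end{proof}

\subsection*{IV. Tilting modules}

\begin{DEF}
A module $T$ is \emph{tilting} if
\begin{enumerate}
\item[(T1)] $\pd T\le1$;
\item[(T2)] $T^{(I)}\in T^\perp$ for all sets $I$;
\item[(T3)] $R$ embeds in a module $A\in\Add T$ with $A/R\in\Add T$.
\end{enumerate}
\end{DEF}

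The following facts are standard, cf.~\cite{CT}.

\begin{LEMMA}\label{tilting}
Let $T$ be a tilting module.
\begin{enumerate}
\item If $R\subseteq A$ and $A\in\Gen T$, then $(A/R)^\perp\subseteq\Gen T$.
\item $\Gen T=T^\perp$.
\item $T^\perp\cap{}^\perp(T^\perp)\subseteq\Add T$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
(1) If $M\in(A/R)^\perp$, every map $R\to M$ extends to $A$. So $M\in\Gen A\subseteq\Gen T$.

(2) Axioms (T1) and (T2) give $\Gen T\subseteq T^\perp$. With $A$ as in (T3), we have $T^\perp\subseteq(A/R)^\perp\subseteq\Gen T$ by (1).

(3) For $M\in T^\perp$ and $H=\Hom_R(T,M)$, the evaluation map $T^{(H)}\to M$ is surjective by (2). It stays surjective under $\Hom_R(T,-)$, so its kernel lies in $T^\perp$ by (T2). Hence it splits if $M\in{}^\perp(T^\perp)$.
\end{proof}

\section{Tilting classes arising from finitely presented modules}

From now on $T$ is a tilting module, and $\Scal$ is a set of representatives for the finitely presented modules of projective dimension exactly one in ${}^\perp(T^\perp)$. Our goal in this section is the equality $T^\perp=\Scal^\perp$. The following observation supplies the order in which the equations will be solved.

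\begin{LEMMA}\label{order}
Let $I$ be a set, and let a finite subset $N(k)\subseteq I$ be given for each $k\in I$. Then $I$ can be well-ordered so that $\{k\le i\mid i\in N(k)\}$ is finite for every $i\in I$.
\end{LEMMA}

\begin{proof}
Call $C\subseteq I$ \emph{closed} if $N(k)\subseteq C$ for all $k\in C$. By iterating $N$ we see that each element lies in a countable closed set. Cover $I$ by a well-ordered family $(C_\beta)$ of such sets. Order each block $C_\beta\setminus\bigcup_{\gamma<\beta}C_\gamma$ in type at most $\omega$, and place the blocks one after another.

Suppose that $k\le i$ and $i\in N(k)$. If $k$ is in the block of index $\beta$, then $i\in C_\beta$, so $i$ is not in a later block. Thus $k$ lies in the block of $i$, where $i$ has only finitely many predecessors.
\end{proof}

\begin{TEO}[Bazzoni--Herbera]\label{finite}
$T^\perp=\Scal^\perp$.
\end{TEO}

\begin{proof}
Clearly $T^\perp\subseteq\Scal^\perp$. Let $M\in\Scal^\perp$. Take $R\subseteq A$ as in (T3), choose an epimorphism $\rho\colon Q\to A$ with $Q$ free, and put $P=\rho^{-1}(R)$. Then $Q/P\cong A/R\in\Add T$, so $P$ is projective. By Eilenberg's trick, $P\oplus F$ is free for some free module $F$. Replacing $Q$ by $Q\oplus F$, with $\rho(F)=0$, we may assume that $P$ is free, with basis $(p_i)_{i\in I}$.

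By Lemma~\ref{tilting}, $(Q/P)^\perp=T^\perp$. So we must show that a given homomorphism $f\colon P\to M$ extends to $Q$.

\medskip

\emph{Step 1. For every $\psi\colon P\to M$ and every finite set $Z\subseteq P$, some homomorphism $Q\to M$ agrees with $\psi$ on $Z$.}

The set $Z$ lies in the span $P'$ of finitely many $p_i$, and $P'$ lies in a finitely generated free summand $Q'$ of $Q$. If $X\in T^\perp$, any map $P'\to X$ extends to $P$, because $P'$ is a summand of $P$, and then to $Q$. Hence $Q'/P'\in{}^\perp(T^\perp)$. So $Q'/P'$ is projective or isomorphic to a member of $\Scal$, and in both cases $M\in(Q'/P')^\perp$. Thus $\psi|_{P'}$ extends to $Q'$, and then to $Q$.

\medskip

\emph{Step 2. There are endomorphisms $v_i$ of $Q$, for $i\in I$, such that each $q\in Q$ is killed by all but finitely many $v_i$, and}
\begin{equation}\label{delta}
\rho v_i(p_k)=\delta_{ik}\in R\qquad(i,k\in I).
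\end{equation}

Consider the map $P\to R^{(I)}\subseteq A^{(I)}$ sending $p_k$ to the $k$-th unit vector. It extends to $Q$, since $A^{(I)}\in T^\perp$. Lift the extension along the epimorphism $\rho^{(I)}\colon Q^{(I)}\to A^{(I)}$. The components $v_i$ of the resulting map $Q\to Q^{(I)}$ have the stated properties.

\medskip

\emph{Step 3. There are maps $\varphi_i\colon Q\to M$ such that $\sum_{i\in I}\varphi_iv_i$ extends $f$.}

Well-order $I$ by applying Lemma~\ref{order} to $N(k)=\{i\mid v_i(p_k)\ne0\}$. Then each set
\[
Z_i=\{v_i(p_k)\mid k\le i\}
\]
is finite, and $Z_i\subseteq P$ by \eqref{delta}. Suppose that $\varphi_l$ has been chosen for all $l<i$, and put
\[
m_i=f(p_i)-\sum_{l<i}\varphi_lv_l(p_i).
\]
This is a finite sum by Step 2. Since $\rho(P)\subseteq R$, the rule $p\mapsto m_i\rho(p)$ defines a homomorphism $P\to M$. By Step 1 we can choose $\varphi_i\colon Q\to M$ agreeing with it on $Z_i$. By \eqref{delta},
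\[
\varphi_iv_i(p_i)=m_i,\qquad\qquad \varphi_iv_i(p_k)=0\quad\text{for }k<i.
\]
This completes the recursion. By Step 2, $h=\sum_{i\in I}\varphi_iv_i$ is a well-defined homomorphism $Q\to M$. In $h(p_k)$ the terms with $i>k$ vanish, so
\[
h(p_k)=\sum_{i<k}\varphi_iv_i(p_k)+m_k=f(p_k)\qquad\text{for all }k\in I.\qedhere
\]
\end{proof}

\begin{ES}
The conclusion of Step 1 alone does not make maps extend. Let $R=M=\Z$, and write $\mathbb Q=Q/P$ with $Q$ free. The groups $Q'/P'$ as in Step 1 embed in the torsion-free group $Q/P'$, so they are free. Hence every map $P\to\Z$ agrees on any given finite set with a map defined on $Q$. Nevertheless $\Ext^1_\Z(\mathbb Q,\Z)\neq0$. In the tilting case, the maps $v_i$ are what allows the partial extensions to be added up.
\end{ES}

\section{The universal localization attached to a tilting module}

We keep $T$ and $\Scal$ as in the previous section.

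\begin{TEO}[Angeleri H\"ugel--Archetti]\label{main}
There is an exact sequence
\[
0\to R\to T_0\to T_1\to0
\]
in which $T_0\in T^\perp$ and $T_1$ is $\Scal$-filtered. Take any such sequence, and let $\Ucal$ be the set of factors of any $\Scal$-filtration of $T_1$. Then $\Ucal$ consists of finitely presented modules of projective dimension one, and the following hold.
\begin{enumerate}
\item $T_0$ and $T_1$ lie in $\Add T$, and $T_1$ is $\Ucal$-filtered.
\item $\Gen T=\Ucal^\perp$.
\item $\Xcal_{T_1}=\Xcal_\Ucal$, and this category is the essential image of the fully faithful restriction functor $\Mod R_\Ucal\to\Mod R$.
\end{enumerate}
\end{TEO}

\begin{proof}
The sequence exists by Lemma~\ref{approx} applied to $\Scal$, because $\Scal^\perp=T^\perp$ by Theorem~\ref{finite}.

Now take any such sequence and filtration. The members of $\Ucal$ are isomorphic to members of $\Scal$. Together with Lemma~\ref{filtration}(1) and Lemma~\ref{tilting}(1),(2), this gives
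\[
T^\perp\subseteq\Ucal^\perp\subseteq T_1^\perp\subseteq\Gen T=T^\perp .
\]
So all these classes are equal, which proves (2).

In particular $T_1\in{}^\perp(T^\perp)$. The same holds for $T_0$, since its submodule $R$ is projective and $T_0/R\cong T_1$. Both modules lie in $\Gen T=T^\perp$, so (1) follows from Lemma~\ref{tilting}(3).

Finally, $\Ucal^\perp=T_1^\perp$ and Lemma~\ref{filtration}(2) give $\Xcal_{T_1}=\Xcal_\Ucal$. The rest of (3) is Proposition~\ref{modules}.
\end{proof}

The set $\Ucal$ can also be prescribed in advance; compare \cite[Theorem 3.4(1)]{MS}.

\begin{COR}\label{prescribed}
Let $\Ucal$ be any set of finitely presented modules of projective dimension one with $\Ucal^\perp=\Gen T$. Then there is an exact sequence $0\to R\to T_0\to T_1\to0$ for which statements {\rm(1)--(3)} of Theorem~\ref{main} hold.
\end{COR}

\begin{proof}
We have $\Ucal\subseteq{}^\perp(T^\perp)$, so Theorem~\ref{main} applies to the sequence and the filtration given by Lemma~\ref{approx}.
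\end{proof}

\begin{REM}
The ring $R_\Ucal$ depends on $\Ucal$ and not only on $T$. For the tilting group of the Introduction, $\Ucal=\{\Z/p\Z\}$ gives $\Z[\frac1p]$, whereas $\Ucal=\{\Z/p\Z\oplus\Z\}$ gives the zero ring. This is why we have stated Theorem~\ref{main} for every $\Scal$-filtered sequence, which is also the form needed for the applications in \cite{AA}.
\end{REM}

\end{document}
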